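\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Shears and hyperbolic complements]{Shears and curves in $\CC^2$ with hyperbolic complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buzzard and Forn\ae ss proved that a closed complex curve $X$ in $\CC^2$
which misses a closed ball lies in a Fatou-Bieberbach domain $\Omega$ which
also misses the ball and for which $\Omega - X$ is Kobayashi hyperbolic.
We give a simpler proof of their theorem. Instead of building a system of
linear disks and moving pieces of $X$ onto them, we use the shears
$(z,w)\mapsto(z,w+z^N+z^{2N})$ and Hurwitz's theorem.
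\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note concerns the problem of embedding a complex curve in $\CC^2$ so
that its complement is Kobayashi hyperbolic.

Every polynomial embedding of $\CC$ in $\CC^2$ can be straightened by an
automorphism, by the theorem of Abhyankar, Moh and Suzuki \cite{am,suzuki}.
Forstneri\v c, Globevnik and Rosay \cite{fgr} found proper holomorphic
embeddings which cannot, and Buzzard and Forn\ae ss \cite{bf} then obtained
the following results.

\begin{theo} \label{thm:line}
The complex line can be embedded properly and holomorphically in $\CC^2$
so that the image has Kobayashi hyperbolic complement and meets each
nonconstant entire curve in an infinite set.
\end{theo}

\begin{theo} \label{thm:lines}
Each finite union of complex lines in $\CC^2$ lies in a Fatou-Bieberbach
domain which is not dense.
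\end{theo}

The second of these settled a question from \cite{rr}. Both are special
cases of the main theorem of \cite{bf}, which applies to every closed
$1$-dimensional subvariety $X$ of $\CC^2$. We give a new proof of that
theorem in full; it is theorem~\ref{thm:main} below.

The proof in \cite{bf} rests on three constructions. The first is a finite
system of linear disks which obstructs holomorphic disks crossing a
spherical shell. The second shows that certain unions of balls and pieces
of $X$ are polynomially convex, using Runge approximation on $X$, extension
from $X$, and $\ol\partial$ methods. The third is an isotopy which
flattens small pieces of $X$ and carries them onto the linear disks.
Extensions to higher dimensions are due to Forstneri\v c \cite{f} and to
Borell and Kutzschebauch \cite{bk}; see the survey \cite[section 5]{fk}.
As far as we know, all earlier proofs fit the variety to an obstacle which
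is built beforehand.

We need none of the three constructions. A shear of high degree is nearly
the identity inside the cylinder $|z|<1$, but it stretches any disk which
crosses the boundary of the cylinder along a whole vertical line, and this
forces the disk to meet the curve. Finitely many such shears, in different
coordinates, catch every member of a compact family of disks leaving a
polynomially convex set. No piece of $X$ is steered to a prescribed
position. As in \cite{bf} we quote the Anders\'en-Lempert theorem, but we
apply it only to move a single point or a single ball.

The outer frame of the argument comes from \cite{bf}: one takes a limit of
automorphisms, pushes the ball away at each step, and controls disks one
shell at a time with a summable loss of radius. The elementary
inclusion (\ref{eq:hull}) is also taken from there. Lemma~\ref{lemma:push}
is standard; compare \cite[lemma 3.2]{bf} and \cite[section 6]{wold}.
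Shears of high degree were used by Stens\o nes \cite{stensones} and
Globevnik \cite{globevnik} to shape Fatou-Bieberbach domains, and the
rescaling in lemma~\ref{lemma:shear} is an explicit instance of Zalcman's
method \cite{zalcman}. Our contribution is lemmas~\ref{lemma:shear}
and~\ref{lemma:cut}, and their use in place of the three constructions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cutting disks which leave a cylinder}

In this section we show that a shear makes a curve meet the disks which
leave a cylinder, without losing its intersections with those which stay
inside.

We write $(z,w)$ for the coordinates and $I$ for the identity map of
$\CC^2$. Let $\Delta(r)=\{\zeta\in\CC:|\zeta|<r\}$ and $\Delta=\Delta(1)$.
A {\em cylinder} is the image of $\Delta\times\CC$ under an automorphism
of $\CC^2$. A {\em disk} is a holomorphic map $\phi:\Delta\ra\CC^2$, and
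$\phi(0)$ is its {\em center}. Families of disks carry the topology of
locally uniform convergence.

Let $K\subseteq\CC^2$ be compact. We say that an entire function $f$ on
$\CC^2$ {\em cuts $\phi$ outside $K$} if $f\circ\phi$ has an isolated zero
$\zeta$ with $\phi(\zeta)\notin K$. It cuts a family outside $K$ if it does
so for each member. This property is stable.

\begin{lem} \label{lemma:stable}
Let $f$ and $f_j$ be entire functions.
\begin{itemize}
\item[(a)] If $f$ cuts $\phi$ outside $K$, and if $\phi_j\ra\phi$ and
$f_j\circ\phi_j\ra f\circ\phi$ locally uniformly, then $f_j$ cuts $\phi_j$
outside $K$ for large $j$.
\item[(b)] Let $\FF$ be a compact family of disks with values in a closed
set $D$. If $f$ cuts $\FF$ outside $K$ and $f_j\ra f$ uniformly on compact
subsets of $D$, then $f_j$ cuts $\FF$ outside $K$ for large $j$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Hurwitz's theorem. If (b) failed, a convergent subsequence of
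uncut disks $\phi_j\in\FF$ would contradict (a).
\end{proof}

\begin{lem} \label{lemma:shear}
Let $K$ be a compact subset of a cylinder $Z$, and let $\FF$ be a compact
family of disks with centers in $K$. Then
$\FF'=\{\phi\in\FF:\phi(\Delta)\subseteq Z\}$ is compact. Suppose that
$f\not\equiv0$ is entire, has a zero, and cuts $\FF'$ outside $K$. Then
there are automorphisms $S$, arbitrarily close to $I$ on any given compact
subset of $Z$, such that $f\circ S$ cuts $\FF$ outside $K$.
\end{lem}

\begin{proof}
We may take $Z=\Delta\times\CC$. By the maximum principle, a disk
$(a,b)\in\FF$ belongs to $\FF'$ exactly when $|a|\leq1$, so $\FF'$ is
compact.

We first arrange that $f$ has a zero on every line $z=c$ with $|c|=1$. Let
$V$ be an irreducible component of $\{f=0\}$. If $w$ is bounded on $V$,
then $z:V\ra\CC$ is proper and open, hence onto, and there is nothing to
do. Otherwise, for each $R>0$ there is a small parametrized disk
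$(\alpha,\beta):\ol\Delta\ra V$ with $|\beta|>R$ and $\beta\neq\beta(0)$ on
$\partial\Delta$. Put
$$T(z,w)=\bigl(z+(w-\beta(0))(w/R)^M,\;w\bigr).$$
For large $M$ we have $|(\beta-\beta(0))(\beta/R)^M|>|\alpha|+1$ on
$\partial\Delta$, so by Rouch\'e's theorem $T(V)$ meets all the lines in
question. Taking $R$ and then $M$ large, we can make $T^{-1}$ as close to
$I$ as we wish on any compact set. Then $f\circ T^{-1}$ still cuts $\FF'$
outside $K$, by lemma~\ref{lemma:stable}(b), and it suffices to prove the
lemma with this function in place of $f$.

Now let
$$S_N(z,w)=(z,\;w+z^N+z^{2N}).$$
These shears tend to $I$ locally uniformly on $Z$. We claim that
$f\circ S_N$ cuts $\FF$ outside $K$ for all large $N$. If not, then along
a subsequence there are uncut disks $\phi_N=(a_N,b_N)\in\FF$ which converge
to some $\phi=(a,b)\in\FF$. If $\phi\in\FF'$, then
$S_N\circ\phi_N\ra\phi$, and lemma~\ref{lemma:stable}(a) gives a
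contradiction.

If $\phi\notin\FF'$, then $a(\Delta)$ is a connected open set with points
on both sides of the unit circle, so it contains an arc of that circle.
Discarding countably many points of the arc, we find $c=a(\zeta_0)$ with
$$|c|=1,\qquad \mu:=a'(\zeta_0)/c\neq0,\qquad f(c,\cdot)\not\equiv0.$$
Choose $N$th roots of unity $c_N\ra c$. By Hurwitz's theorem there are
points $\zeta_N\ra\zeta_0$ with $a_N(\zeta_N)=c_N$ for large $N$. Locally
uniformly in $t\in\CC$ we have
$$a_N(\zeta_N+t/N)^N=\bigl(1+\mu t/N+o(1/N)\bigr)^N\ra e^{\mu t},$$
and therefore
$$(f\circ S_N\circ\phi_N)(\zeta_N+t/N)\ra
f\bigl(c,\;b(\zeta_0)+e^{\mu t}+e^{2\mu t}\bigr).$$
The map $s\mapsto s+s^2$ takes $\CC-\{0\}$ onto $\CC$, so the limit has a
zero and does not vanish identically. By Hurwitz's theorem again,
$f\circ S_N\circ\phi_N$ has isolated zeros $\zeta_N'\ra\zeta_0$. Since
$\phi_N(\zeta_N')\ra\phi(\zeta_0)\notin K$, the disk $\phi_N$ is cut
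outside $K$ for large $N$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enclosing polynomially convex sets in cylinders}

Next we replace the cylinder by a polynomially convex compact set. This is
possible because such a set is an intersection of cylinders.

We use two standard results. Call two compact sets {\em separated} if the
real part of some polynomial is negative on one and positive on the other.
By Kallin's lemma \cite{kallin}, the union of two separated polynomially
convex sets is polynomially convex. The second result is the
Anders\'en-Lempert theorem \cite{al}, in the form given by Forstneri\v c
and Rosay \cite[theorem 2.1]{fr}:

\begin{quote}
Let $F_t$, $0\leq t\leq1$, be a smooth family of injective holomorphic
maps from a neighborhood of a compact set $E\subseteq\CC^2$ into $\CC^2$,
with $F_0=I$ and with every $F_t(E)$ polynomially convex. Then, on some
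neighborhood of $E$, the map $F_1$ is a uniform limit of automorphisms
of $\CC^2$.
\end{quote}

We say that an automorphism $G$ with some property can be chosen {\em close
to $I$ near $K$} if a sequence of such automorphisms tends to $I$ uniformly
on a neighborhood of $K$. The inverses then tend to $I$ uniformly on $K$.
Indeed, if $\|G-I\|\leq\eps$ on the closed ball of radius $\eps$ about $p$,
then $x\mapsto p+x-G(x)$ has a fixed point in that ball, and this point is
$G^{-1}(p)$.

\begin{lem} \label{lemma:push}
Let $C$ be a point, or the image of a closed ball under an automorphism.
Let $K$ be a compact set disjoint from $C$ with $K\cup C$ polynomially
convex, and let $R>0$. Then an automorphism $A$ with
$A(C)\subseteq\{\re z>R\}$ can be chosen close to $I$ near $K$.
\end{lem}

\begin{proof}
We show that $C$ can be moved into any neighborhood of any point
$q\notin K$. This statement is invariant under automorphisms, so we may
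assume that $C$ is a closed ball, possibly of radius $0$, with center
$p_0$.

By the Oka-Weil theorem, $K$ and $C$ are separated. Hence $K$ is
polynomially convex, and its complement is connected by the maximum
principle. Take a smooth path $\gamma:[0,1]\ra\CC^2-K$ with $\gamma=p_0$ on
$[0,1/2]$ and $\gamma(1)=q$. Each point of the path has a neighborhood
separated from $K$. By compactness, so is every ball of sufficiently small
radius centered on the path.

Let $\lambda:[0,1]\ra(0,1]$ be smooth, equal to $1$ at $0$ and to a small
constant on $[1/2,1]$. Put $F_t=I$ near $K$ and
$F_t(p)=\gamma(t)+\lambda(t)(p-p_0)$ near $C$. Each ball $F_t(C)$ is
separated from $K$. Thus the $F_t$ are injective on a fixed neighborhood
of $K\cup C$, and each $F_t(K\cup C)$ is polynomially convex. Now
approximate $F_1$ by automorphisms.
\end{proof}

\begin{lem} \label{lemma:cut}
Let $K$ be compact and polynomially convex, and let $\FF$ be a compact
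family of disks with centers in $K$, none of which is contained in $K$.
Let $f\not\equiv0$ be an entire function with a zero. Then an automorphism
$G$ such that $f\circ G$ cuts $\FF$ outside $K$ can be chosen close to $I$
near $K$.
\end{lem}

\begin{proof}
Fix $R$ with $K\subseteq\{|z|<R\}$. If $p\notin K$, then $K\cup\{p\}$ is
polynomially convex, and lemma~\ref{lemma:push} gives a cylinder
$A^{-1}(\{|z|<R\})$ which contains $K$ and whose closure omits $p$. So each
disk in $\FF$ leaves the closure of some cylinder containing $K$. This is
an open condition on the disk. Hence there are cylinders
$Z_1,\dots,Z_n\supseteq K$ such that no disk in $\FF$ is contained in
$U=Z_1\cap\dots\cap Z_n$.

Let $\FF_j$ consist of the disks in $\FF$ which are contained in $Z_i$ for
all $i>j$. These families are compact, $\FF_0=\emptyset$, $\FF_n=\FF$, and
$\FF_{j-1}$ consists of the disks in $\FF_j$ which are contained in $Z_j$.
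Start with $G_0=I$. If $f\circ G_{j-1}$ cuts $\FF_{j-1}$ outside $K$, then
lemma~\ref{lemma:shear}, applied to this function, $Z_j$ and $\FF_j$, gives
$G_j=G_{j-1}\circ S$ such that $f\circ G_j$ cuts $\FF_j$ outside $K$. On a
fixed compact neighborhood of $K$ in $U$, we can make each $G_j$ as close
to $G_{j-1}$ as we wish. Take $G=G_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

\begin{theo}[Buzzard and Forn\ae ss] \label{thm:main}
Suppose that $X\subseteq\CC^2$ is a closed complex subvariety of dimension
$1$ and that $C$ is a closed ball of positive radius disjoint from $X$.
There are a domain $\Omega$ with $X\subseteq\Omega\subseteq\CC^2-C$ and a
biholomorphism $\Phi$ of $\Omega$ onto $\CC^2$ with the following
properties.
\begin{itemize}
\item[(i)] $\CC^2-\Phi(X)$ is Kobayashi hyperbolic.
\item[(ii)] For each nonconstant holomorphic $g:\CC\ra\CC^2$, the set
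$g(\CC)\cap\Phi(X)$ is unbounded, and in particular infinite.
\end{itemize}
\end{theo}

\begin{proof}
Let $B_r$ be the closed ball of radius $r$ about the origin. Let $f$ be an
entire function whose zero set is $X$ with its isolated points, if any,
removed. We obtain $\Phi^{-1}$ as a limit of automorphisms $\Psi_m$. After
a translation we have $C\subseteq\{\re z>0\}$, and we put $\Psi_0=I$ and
$\delta_0=1$.

Given $\Psi_{m-1}$, let $\FF_m$ be the family of disks $\phi$ which extend
to holomorphic maps $\Delta(1+2^{-m})\ra B_{m+1}$ and satisfy
$$\phi(0)\in B_{m-1},\qquad |f(\Psi_{m-1}(\phi(0)))|\geq1/m,\qquad
\max_{\ol\Delta}\|\phi\|=m.$$
This family is compact by Montel's theorem. We will choose $\Psi_m$ and
$0<\delta_m\leq\delta_{m-1}/2$ so that
\begin{itemize}
\item[$(1_m)$] $\Psi_m^{-1}(C)\subseteq\{\re z>m\}$;
\item[$(2_m)$] $\|\Psi_m-\Psi_{m-1}\|<\delta_{m-1}$ on $B_{m-1}$, and
$\|\Psi_m^{-1}-\Psi_{m-1}^{-1}\|<\delta_{m-1}$ on $X\cap B_m$;
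\item[$(3_m)$] if $F:\CC^2\ra\CC^2$ is holomorphic and
$\|F-\Psi_m\|\leq2\delta_m$ on $B_m$, then $F$ is injective on $B_{m-1}$
and $f\circ F$ cuts $\FF_m$ outside $B_{m-1}$.
\end{itemize}

\medskip
{\em The inductive step.} Fix $m\geq1$. For an automorphism $\Theta$ with
$\Theta^{-1}(C)\subseteq\{\re z>m-1\}$, let $E(\Theta)$ be the polynomial
hull of $B_{m-1}\cup\Theta^{-1}(C)\cup\Theta^{-1}(X\cap B_m)$. Then
\begin{equation} \label{eq:hull}
E(\Theta)\subseteq B_{m-1}\cup\Theta^{-1}(C)\cup\Theta^{-1}(X).
\end{equation}
To see this, note that $L=B_{m-1}\cup\Theta^{-1}(C)$ is polynomially convex
by Kallin's lemma. If $p\notin L\cup\Theta^{-1}(X)$, take a polynomial $P$
with $P(p)=1>\max_L|P|$ and an entire function $h$ which vanishes on
$\Theta^{-1}(X)$ and has $h(p)=1$. For large $n$, the function $hP^n$ shows
that $p\notin E(\Theta)$.

We first move the ball. By $(1_{m-1})$ and (\ref{eq:hull}), the set
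$K=E(\Psi_{m-1})-\Psi_{m-1}^{-1}(C)$ is the intersection of
$E(\Psi_{m-1})$ with $B_{m-1}\cup\Psi_{m-1}^{-1}(X)$, so it is compact.
Apply lemma~\ref{lemma:push} to $K$ and $\Psi_{m-1}^{-1}(C)$ with $R=m$.
If $A$ is close enough to $I$ near $K$, then
$\Theta=\Psi_{m-1}\circ A^{-1}$ satisfies $(1_m)$ and $(2_m)$ in place of
$\Psi_m$, and $|f\circ\Theta-f\circ\Psi_{m-1}|<1/m$ on $B_{m-1}$.

Next we cut the disks. Each $\phi\in\FF_m$ is nonconstant and has
$f(\Theta(\phi(0)))\neq0$, so it sends at most countably many points into
$\Theta^{-1}(X)$. It sends a nonempty open set into $B_m-B_{m-1}$, which is
disjoint from $\Theta^{-1}(C)$. By (\ref{eq:hull}), $\phi$ is not contained
in $E(\Theta)$, although its center is. So lemma~\ref{lemma:cut} applies
to $E(\Theta)$, $\FF_m$ and $f\circ\Theta$. It gives
$\Psi_m=\Theta\circ G$ such that $f\circ\Psi_m$ cuts $\FF_m$ outside
$E(\Theta)$, hence outside $B_{m-1}$. If $G$ is close enough to $I$ near
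$E(\Theta)$, then $(1_m)$ and $(2_m)$ persist.

Finally, $(3_m)$ holds for small $\delta_m$. The cutting property follows
from lemma~\ref{lemma:stable}(b). Injectivity follows from the Cauchy
estimates, which put the derivative of $\Psi_m^{-1}\circ F$ within $1/2$ of
the identity on the convex set $B_{m-1}$.

\medskip
{\em The limit.} By $(2_m)$, the maps $\Psi_m$ converge locally uniformly
on $\CC^2$ to a map $\Psi$ with $\|\Psi-\Psi_m\|\leq2\delta_m$ on $B_m$. By
$(3_m)$, $\Psi$ is injective and $f\circ\Psi$ cuts $\FF_m$ outside
$B_{m-1}$ for every $m$. Thus $\Psi$ is a biholomorphism of $\CC^2$ onto a
domain $\Omega$. Let $\Phi=\Psi^{-1}$.

If $x\in X$, then by $(2_m)$ the points $\Psi_m^{-1}(x)$ converge to some
$p$, and $\Psi(p)=x$. Hence $X\subseteq\Omega$. By $(1_m)$, the set
$\Psi_m(B_m)$ misses $C$, so $\Omega$ misses the interior of $C$. Being
open, $\Omega$ misses $C$.

\medskip
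{\em Hyperbolicity.} Let $Q\subseteq\CC^2-\Phi(X)$ be compact. Since
$f\circ\Psi$ vanishes only on $\Phi(X)$, for every large $k$ we have
$Q\subseteq B_{k-1}$ and $|f\circ\Psi_{m-1}|\geq1/m$ on $Q$ for all
$m\geq k$. We claim that for such $k$ and every disk $g$,
\begin{equation} \label{eq:bound}
g(0)\in Q,\quad g(\Delta)\cap\Phi(X)\subseteq B_{k-1}
\quad\Longrightarrow\quad g(\Delta(1/3))\subseteq B_k.
\end{equation}
For $m\geq k$, let $t_m$ be the largest $t\in(0,1]$ with
$g(\Delta(t))\subseteq B_m$. Then $t_m\ra1$. Suppose that
$t_{m+1}\geq(1+2^{-m})t_m$ for some $m\geq k$. Then $t_m<1$, so the maximum
of $\|g\|$ on $\ol{\Delta(t_m)}$ equals $m$, and $\zeta\mapsto g(t_m\zeta)$
belongs to $\FF_m$. Hence $g$ meets $\Phi(X)$ outside $B_{m-1}$, contrary
to hypothesis. Therefore
$$1\leq t_k\prod_{m\geq k}(1+2^{-m})<3t_k,$$
which proves (\ref{eq:bound}).

By (\ref{eq:bound}) and the Cauchy estimates, $\|g'(0)\|\leq3k$ for every
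disk $g$ in $\CC^2-\Phi(X)$ with center in $Q$. So the infinitesimal
Kobayashi metric of $\CC^2-\Phi(X)$ is bounded below, on each compact set,
by a positive multiple of the Euclidean metric. This is Royden's criterion
for hyperbolicity \cite{royden}, and (i) follows.

For (ii), suppose that $g:\CC\ra\CC^2$ is nonconstant and that
$g(\CC)\cap\Phi(X)$ is bounded. By Liouville's theorem
$g(\CC)\not\subseteq\Phi(X)$, so we may assume that $g(0)\notin\Phi(X)$.
Take $Q=\{g(0)\}$, and take $k$ as above and so large that
$g(\CC)\cap\Phi(X)\subseteq B_{k-1}$. Applying (\ref{eq:bound}) to
$\zeta\mapsto g(R\zeta)$ for all $R>0$, we get $g(\CC)\subseteq B_k$, which
contradicts Liouville's theorem.
\end{proof}

For theorem~\ref{thm:line}, let $X=\CC\times\{0\}$. Since $X$ is closed in
$\Omega$, the restriction of $\Phi$ to $X$ is a proper embedding. For
theorem~\ref{thm:lines}, let $X$ be the given union of lines and $C$ any
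closed ball in its complement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
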